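\documentclass[aps,pra,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Closing of the Schmidt gap in Heisenberg chains at arbitrarily strong disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the N\'eel quench in the infinite Heisenberg chain with random fields uniform in $[-W,W]$. Simulations of this quench have located the many-body localization transition by the arrest of two decays: that of the imbalance, at $W_c\gtrsim5$, and that of the Schmidt gap, at $W_c\simeq6$. We prove that the second decay occurs at arbitrarily strong disorder. At times $t=\exp(sW\ln W)$ and for $W\to\infty$, the mean Schmidt gap is at least $1-Cs$. Averaged over a factor of two in time and in $W$, it is at most $C(\ln s/s)^{1/2}$ for $s\ge2$. Its effective decay exponent is thus of order $1/(W\ln W)$, and the Schmidt-gap criterion gives no finite critical disorder. On the same time scales the imbalance tends to one, so the two criteria are inequivalent. No assumption on level statistics or on integrals of motion is made. The main technical step is a lower bound on dephasing frequencies at distances of order $W$, obtained by continuing many-body energies to imaginary staggered fields.
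\end{abstract}

\maketitle

\section{Introduction}

Strong disorder can prevent an interacting system from thermalizing, a phenomenon called many-body localization (MBL) \cite{GMP,BAA}. The standard test case is the Heisenberg chain in a random field of strength $W$ \cite{PalHuse}, where exact diagonalization suggested a transition at $W_c\simeq3.7$ \cite{Luitz}.

Doggen \textit{et al.}\ \cite{Doggen} followed the N\'eel quench in chains of up to 100 spins. They fitted the imbalance and the Schmidt gap to power laws $t^{-\beta}$ and $t^{-\beta_\Lambda}$, and identified $W_c$ with the point where an exponent vanishes within errors. This gave $W_c\gtrsim5$ from $\beta$ and $W_c\simeq6$ from $\beta_\Lambda$. Longer simulations have since found a decaying imbalance at still larger $W$ \cite{Sierant}, and avalanche criteria evaluated in short chains indicate $W_c\gtrsim18$ \cite{Morningstar,Sels}. All these numbers rest on extrapolation.

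Rigorous work has mainly shown that the dynamics is slow. MBL has been proved for several chains under the hypothesis of limited level attraction \cite{Imbrie,DHH,Borgnia}. Unconditional results include superpolynomial relaxation times \cite{DHMP,MLL}, absence of normal heat conduction \cite{DGHP}, and localization at low energy \cite{EK}. Localization also implies logarithmic \emph{upper} bounds on entanglement \cite{KCA,Borgnia}.

Entanglement is seen to keep growing at strong disorder \cite{ZPP,BPM}, which is explained by dephasing between distant integrals of motion \cite{SPA,HNO}. That picture suggests that the Schmidt gap closes even when the imbalance does not decay. However, it assumes a \emph{lower} bound on the dephasing couplings. The closest rigorous result known to us \cite{Huang} concerns Haar-random product states in finite systems with nondegenerate gaps, and gives no time scale. The N\'eel state is a difficult case. Only a fraction $\sim1/W$ of its bonds carry appreciable superpositions, so the relevant couplings span $\sim W$ sites. They are sums of exponentially many terms of both signs, with small denominators.

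In this work we prove such a lower bound for the model and initial state of Ref.~\cite{Doggen}, in the thermodynamic limit. It follows that the Schmidt gap falls from nearly one to nearly zero at arbitrarily large $W$, and we find the time scale on which it does so. We do not decide whether the \emph{imbalance} has a finite critical disorder.

\section{Model and method}

\subsection{Random-field Heisenberg chain}

The Hamiltonian is
\begin{equation}
H=\sum_i\big(J\,\mathbf S_i\cdot\mathbf S_{i+1}+h_iS_i^z\big),
\end{equation}
with spins $1/2$ and independent $h_i$ uniform in $[-W,W]$. The model of interest has $J=1$, but we allow $J\in[1/2,1]$ in the proofs.

Let $n_i=\frac12-(-1)^iS^z_i$. The initial N\'eel state $|0\rangle$ has all $n_i=0$. Up to a constant, the field term is $\sum_i\eps_in_i$, where the $\eps_i=-(-1)^ih_i$ are again independent and uniform. On the bond $b=(b,b+1)$, the exchange connects $(n_b,n_{b+1})=(0,0)$ and $(1,1)$ with amplitude $J/2$. We call $\delta_b=\eps_b+\eps_{b+1}$ the detuning of the bond.

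The mean imbalance is $\overline{\mathcal I}_W(t)=1-2\,\EE\langle n_i(t)\rangle$, where $\EE$ is the disorder average. The Schmidt gap is $\Lambda=\lambda_1-\lambda_2$, where $\lambda_1\ge\lambda_2$ are the largest eigenvalues of the reduced density matrix of the half chain. Its mean is $\overline\Lambda_W(t)$. The chain length is sent to infinity first, and this limit exists by the Lieb--Robinson bound \cite{LR}.

\subsection{Resonant bonds and diagonalization}

We will reduce the problem to a window of $L=\lfloor KW\rfloor$ sites centered on the cut. Throughout, $C,c>0$ are absolute constants, $C_*,c_*>0$ may depend on $K$, and $o(1)$ refers to $W\to\infty$ at fixed $K$.

Call a bond \emph{resonant} if $|\delta_b|<W^{1/3}$. Put $\varphi_b=1/\max(|\delta_b|,W^{1/3})$, and let $\varphi_I$ be the largest $\varphi_b$ over the bonds meeting an interval $I$. The density of one detuning is $O(1/W)$ and the joint density of two is $O(1/W^2)$. Hence, with probability $1-o(1)$, the bonds with $|\delta_b|<2W^{1/3}$ are at least $\ln^2W$ sites from each other, from the cut and from the ends, and
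\begin{equation}\label{eq:phi}
\sum_b\varphi_b^{3/2}\le W^{-1/7}.
\end{equation}
We work on this event.

Let $H_{\rm res}$ be $H$ with the spin-flip terms of all nonresonant bonds deleted. In $H_{\rm res}$, each resonant bond with $n_b=n_{b+1}$ is a two-level system with splitting $(u^2+J^2)^{1/2}$, where $u=\delta_b+kJ$. The number $k\in\{0,\pm1\}$ is set by the two neighboring spins, and $k=1$ in the N\'eel background. A product $R$ of disjoint four-site gates therefore brings $H_{\rm res}$ to a diagonal form $D_0=R^{-1}H_{\rm res}R$. We label its levels by spin configurations, by continuation from $J=0$.

An operator is \emph{weak} if it is a sum of terms $V_I$ supported on intervals, with $\|V_I\|\le C_*\varphi_I^{3/4}e^{-c|I|}$. The following is proved in the Appendix.

\begin{proposition}\label{p:diag}
With probability $1-o(1)$, uniformly in $J$, the spectrum of the window is simple in each magnetization sector, and there is a unitary $U=RU'$ with these properties.

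(a) $U^\dagger HU=D_0+D'$, with $D'$ diagonal and weak.

(b) If $O$ acts on at most four adjacent sites and $\|O\|\le1$, then $U'^\dagger OU'-O$ is a sum of terms on intervals $I$ containing these sites, of norm at most $C\varphi_I^{3/4}e^{-|I|}$.

(c) The terms of $D'$ and $U^\dagger OU$ on an interval $I$ also have norm at most $W^{C-c|I|}$.
\end{proposition}

For a configuration $\alpha$, let $n_i^\alpha$ indicate disagreement with $\alpha$ at site $i$, and let $n^\alpha=\sum_in^\alpha_i$. Applying (b) to each $n_i^\alpha$ and using \eqref{eq:phi} gives $\sum_i\|n_i^\alpha U'|\alpha\rangle\|^2=o(1)$. Thus, up to a phase, the eigenvector $U|\alpha\rangle$ is within $o(1)$ of $R|\alpha\rangle$. We denote its energy by $E_\alpha$.

\begin{lemma}\label{l:weak}
Let $V$ be weak, not necessarily Hermitian, and let $V_\alpha=\langle\alpha|V|\alpha\rangle$. Then
\begin{equation}\label{eq:form}
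\|(n^\alpha+1)^{-1/2}(V-V_\alpha)(n^\alpha+1)^{-1/2}\|=o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi_I$ project on the states that differ from $\alpha$ somewhere in $I$. The matrix element of $V_I-\langle\alpha|V_I|\alpha\rangle$ between $\chi$ and $\chi'$ is at most
\[
2\|V_I\|\big(\|\Pi_I\chi\|\|\chi'\|+\|\chi\|\|\Pi_I\chi'\|\big).
\]
Since $\Pi_I\le\sum_{i\in I}n_i^\alpha$, the Cauchy--Schwarz inequality gives
\[
\sum_I\|V_I\|\|\Pi_I\chi\|\le C_*\Big(\sum_b\varphi_b^{3/2}\Big)^{1/2}\|(n^\alpha)^{1/2}\chi\|.
\]
Now use \eqref{eq:phi}.
\end{proof}

We use the lemma as follows. Suppose a diagonal operator $d$ satisfies $|d(\sigma)-e|\ge c_*y\,(n^\alpha(\sigma)+1)$ for all configurations $\sigma$ and all $e$ in some set. Then $d+\zeta(V-V_\alpha)$ has no eigenvalue in that set for $|\zeta|\le2y$, by a Neumann series. If the set is a contour, the number of enclosed eigenvalues is the same as for $d$.

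\section{Results}

\begin{theorem}
Let $J=1$ and $t_s=\exp(sW\ln W)$. There is an absolute constant $C$ such that, for every fixed $s>0$,
\begin{align}
\lim_{W\to\infty}\ \inf_{0\le t\le t_s}\overline{\mathcal I}_W(t)&=1,\label{eq:T1}\\
\liminf_{W\to\infty}\ \inf_{0\le t\le t_s}\overline\Lambda_W(t)&\ge1-Cs,\label{eq:T2}
\end{align}
and, for every fixed $s\ge2$,
\begin{equation}\label{eq:T3}
\limsup_{W\to\infty}\int_W^{2W}\!\frac{\dd W'}{W}\int_{t_s}^{2t_s}\!\frac{\dd t}{t_s}\,\overline\Lambda_{W'}(t)\le C\sqrt{\frac{\ln s}{s}}.
\end{equation}
The last bound also holds with $\lambda_1$ in place of $\Lambda$.
\end{theorem}

To compare with Ref.~\cite{Doggen}, fix a level $0<\Lambda_0<1$ and let $t_*$ be the first time at which $\overline\Lambda_W$ reaches it. Equations \eqref{eq:T2} and \eqref{eq:T3}, with Markov's inequality, show that $\ln t_*$ lies between two constant multiples of $W\ln W$. This holds outside an arbitrarily small fraction of each interval $[W,2W]$ with $W$ large. The constants depend on that fraction and on $\Lambda_0$. The effective exponent between $t=1$ and $t_*$ is therefore
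\begin{equation}\label{eq:beta}
\beta_\Lambda=\frac{\ln[\overline\Lambda_W(1)/\Lambda_0]}{\ln t_*}\asymp\frac1{W\ln W}.
\end{equation}
By \eqref{eq:T1}, the exponent of the imbalance over the same interval satisfies $\beta/\beta_\Lambda\to0$.

\subsection{Imbalance}

Let $O$ be a one- or two-site operator at the center of the window, and let $O'$ act at one of its ends. Delete all terms longer than $L/10$ from $D'$, $U^\dagger OU$ and $U^\dagger O'U$. Evolution under the truncated diagonal Hamiltonian then keeps the two supports disjoint. By Proposition~\ref{p:diag}(c),
\begin{equation}\label{eq:cone}
\|[O(t),O']\|\le(1+t)\,W^{C-cL}.
\end{equation}
Choose $K=Cs$ with $C$ large. By Duhamel's formula, attaching the rest of the chain changes $O(t)$ by at most $(1+t)^2W^{C-cL}$. This is $o(1)$ for $t\le2t_{2s}$.

No gate of $R$ touches the central site, so $U^\dagger n_iU=n_i+o(1)$ there. Since $n_i$ commutes with $D_0+D'$, we get $n_i(t)=n_i+o(1)$ in norm. This proves \eqref{eq:T1}.

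\subsection{Entanglement and Schmidt gap}

Let $O$ now be the exchange term across the cut, and put $\Gamma(t)=e^{\ii(H-O)t}e^{-\ii Ht}$. The vector $\Gamma(t)|0\rangle$ has the same Schmidt spectrum as the evolved state, and $\dot\Gamma=-\ii\Gamma O(t)$. Attaching the rest of the chain therefore changes $\Gamma(t)$ by at most $(1+t)^3W^{C-cL}$. So it suffices to study the window.

In the basis $R|\alpha\rangle$, the N\'eel state is a product over resonant bonds. The bond $b$ is flipped with probability
\begin{equation}
p_b=\frac12\bigg(1-\frac{\sgn(\delta_b)(\delta_b+J)}{\sqrt{(\delta_b+J)^2+J^2}}\bigg)\le\frac C{1+\delta_b^2}.
\end{equation}
The evolved state thus has squared overlap $\prod_b(1-p_b)+o(1)$ with $R|0\rangle$, which is a product across the cut. Since $\EE\sum_bp_b\le CK$ and $\Lambda\ge2\lambda_1-1$, we obtain \eqref{eq:T2}.

For the upper bound we may take $K$ large. Set $M=K^9$ and call a bond \emph{active} if $|\delta_b|\le M$. Discarding flips of all other bonds changes the state by a vector of mean squared norm at most $CK/M$. The number of active bonds has bounded mean. Up to this error and $o(1)$, the state is therefore
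\[
\sum_{\alpha=(\alpha_L,\alpha_R)}c_{\alpha_L}c_{\alpha_R}e^{-\ii E_\alpha t}R|\alpha\rangle,
\]
where $\alpha_L$ and $\alpha_R$ specify the flipped active bonds on the two sides of the cut. The purity of the half chain in this state is
\begin{equation}\label{eq:purity}
\mathcal P(t)=\sum_{\alpha,\alpha'}p_\alpha p_{\alpha'}\cos\Phi t,
\end{equation}
with $p_\alpha=|c_{\alpha_L}c_{\alpha_R}|^2$ and
\begin{equation}\label{eq:Phi}
\Phi=E_{\alpha_L\alpha_R}-E_{\alpha'_L\alpha_R}-E_{\alpha_L\alpha'_R}+E_{\alpha'_L\alpha'_R}.
\end{equation}
As $\Lambda\le\lambda_1\le\mathcal P^{1/2}$, we need a lower bound on $|\Phi|$.

Let $i_-$ be the last site left of the cut where $\alpha$ and $\alpha'$ differ, let $i_+$ be the first such site on the right, and put $r=i_+-i_-\ge\ln^2W$. Draw the disorder, and then $\alpha,\alpha'$ with weights $p_\alpha p_{\alpha'}$. For $|\delta_b|\le1$ we have $2p_b(1-p_b)\ge1/10$. Hence $\alpha$ and $\alpha'$ differ on a given bond with probability at least $c/W$, independently for disjoint bonds. It follows that
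\begin{equation}\label{eq:r}
\Pr(i_-\text{ or }i_+\text{ is missing})\le2e^{-cK},\qquad \EE\,r\le CW,
\end{equation}
where we set $r=0$ if either site is missing.

\section{Analytic continuation}

Adding $\ii\sum_ia_in_i$ with $a_i\ge0$ to $H$ gives the excitations of the N\'eel state imaginary parts of one sign, which removes the small denominators. We bound $\Phi$ at these complex fields and carry the bound back to the real axis by the maximum principle. Complex fields go back to the Lloyd model \cite{Lloyd}. The return to the real axis is a quantitative form of Privalov's uniqueness argument, which has been used for classical small-divisor problems \cite{MS,CMS}.

\subsection{The deformed chain}

Real shifts along the deformation must nearly preserve the disorder distribution, and must not move the active bonds. With a constant $A$ fixed below, define
\begin{gather}
a(d)=\min\{A,\ \max(d^{1/3}-M^{1/3},0)\},\\
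a_i=a\big(\min\{W-|\eps_i|,\,|\delta_{i-1}|,\,|\delta_i|\}\big).
\end{gather}
Let $g_i=\sgn\delta_i$ if $|\delta_i|<1$, and $g_i=0$ otherwise. The deformed Hamiltonian is
\begin{equation}
H(z,w)=(1-w)\sum_i\mathbf S_i\cdot\mathbf S_{i+1}+\sum_i(\eps_i+wg_i+za_i)\,n_i,
\end{equation}
so that $J=1-w$. We write $z=x+\ii y$ and $w_0=K^{-2}$.

A site is \emph{fast} if $a_i=A$ and \emph{slow} otherwise. A slow site is \emph{neutral} if $a_i=0$. With probability $1-o(1)$, the slow sites form single sites with $|\eps_i|$ near $W$ and bonds of bounded detuning. These lie at least $\ln^2W$ from each other and from all other bonds with $|\delta_b|<2W^{1/3}$.

Let $C_1$ be the absolute constant in \eqref{eq:imw} below. For any $A>C_1+1$, the mean number of sites with $a_i<C_1+1$ is at most $CKM$. With probability $1-C/K$ there are at most $n_0=K^2M$ of them. We fix $A=(C_1+1)(n_0+2)$.

The number of slow sites has bounded mean, and their parameters have bounded densities. So, with probability $1-C/K$, the following also hold:
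\begin{itemize}
\item there are at most $C_*$ slow sites;
\item every nonzero $a_i$ is at least $c_*$;
\item every sum $\sum\pm(\eps_i+g_i)$ over a nonempty set of slow sites has modulus at least $c_*$.
\end{itemize}
We call $\eps$ \emph{regular} if it has all these properties and satisfies Lemma~\ref{l:coef} below.

\begin{lemma}\label{l:tv}
For $|x|\le4$ and $0\le w\le w_0$, the law of $\eps+wg+xa$ is within $C/K+o(1)$ of the uniform law in total variation.
\end{lemma}

\begin{proof}
The map $\eps\mapsto\eps+xa(\eps)$ is the identity plus a contraction, and $a_i$ vanishes near $|\eps_i|=W$. It is therefore a bijection of $[-W,W]^L$, and the distance it produces is at most $\EE\max(1-\mathcal J,0)$, where $\mathcal J$ is its Jacobian.

When the slow sites are isolated, $\mathcal J$ is a product of factors $1-x\sgn(\eps_i)a'(W-|\eps_i|)$ and $1+2x\sgn(\delta_b)a'(|\delta_b|)$. The part of $\ln\mathcal J$ linear in $x$ is a sum of centered variables with finite range of dependence. Its variance and the mean modulus of the remainder are at most
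\[
CK\int a'(d)^2\,\dd d\le CKM^{-1/3}=C/K^2.
\]

The map $\eps\mapsto\eps+wg$ leaves $a$ unchanged on the same event. It is an injective piecewise translation unless some $|\delta_b|$ is within $w$ of $1$, which has probability at most $CKw_0$. Composing the two maps proves the lemma.
\end{proof}

Call a real point $(x,w)$ \emph{good} if Proposition~\ref{p:diag} holds for $H(x,w)$. Let $\mu(\eps)$ be the fraction of $[-4,4]\times[0,w_0]$ that is not good. By Lemma~\ref{l:tv}, $\EE\mu\le C/K+o(1)$.

\begin{proposition}\label{p:phi}
Let $\eps$ be regular, $W$ large, $\alpha_L\ne\alpha_L'$ and $\alpha_R\ne\alpha_R'$. For every $X>0$, the good points with $|\Phi(x,w)|\le e^{-X}$ occupy a fraction of $[-1,1]\times[0,w_0]$ that is at most
\begin{equation}
C\Big(\frac{r\ln W\ln K}{X}+\frac1K+\mu(\eps)\Big).
\end{equation}
\end{proposition}

We first show that this gives \eqref{eq:T3}. Let $t_{s/3}\le T\le t_{2s}$ and $X=\frac12\ln T$. The set of active bonds does not depend on $(x,w)$. The weights $p_\alpha$ do not depend on $x$. Their dependence on $w$ changes them in total by at most $Cw_0\sum_b(1+\delta_b^2)^{-1}$, which has mean at most $C/K$.

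The average of $\cos\Phi t$ over $[T,2T]$ is at most $2/(T|\Phi|)$ in modulus. By \eqref{eq:purity}, \eqref{eq:r} and Proposition~\ref{p:phi}, the average of $\mathcal P$ over $\eps$, $x$, $w$ and $t$ is at most
\[
\frac{CW\ln W\ln K}{X}+\frac CK+o(1)\le\frac{C\ln s}{s}+o(1).
\]
Lemma~\ref{l:tv} replaces the shifted fields by uniform ones. Thus the mean of $\lambda_1$ over $J\in[1-w_0,1]$ and $t\in[T,2T]$ is at most $C(\ln s/s)^{1/2}+o(1)$.

The chain with parameters $(J,W)$ at time $t$ is the chain with parameters $(1,W/J)$ at time $Jt$. Cover $[W,2W]$ by consecutive intervals of ratio $1/(1-w_0)$, and use the two windows $T=t_s$ and $T=2t_s$. This yields \eqref{eq:T3}.

The remainder of this section proves Proposition~\ref{p:phi}.

\subsection{Expansion at small exchange}

\begin{lemma}\label{l:coef}
With probability $1-o(1)$, for all $\alpha,\alpha'$ as above, the Rayleigh--Schr\"odinger series of $\Phi(\ii,w)$ in $J=1-w$ begins with $fJ^\nu$, where $\nu\le2r$ and $|f|\ge W^{-Cr}$.
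\end{lemma}

\begin{proof}
\emph{Lowest order.} Give each bond its own exchange $J_b$ and treat the fields as indeterminates. The coefficient of a monomial in the $J_b$ depends only on the spins of its bonds. It vanishes unless these bonds form an interval, because energies of disconnected pieces add. Hence every monomial of $\Phi$ contains all $r$ bonds between $i_-$ and $i_+$.

Magnetization is conserved on each side of a removed bond. So the part of an energy linear in $J_b$ is $J_b\langle S_b^z\rangle\langle S^z_{b+1}\rangle$, evaluated with that bond removed. The bonds in $[i_-,i_+]$ that occur exactly once therefore cut a monomial into two end pieces and some interior pieces, and the coefficient factorizes. An interior piece contributes its \emph{weight}, the relevant coefficient of $\partial^2E_{\rm piece}/\partial h_{\rm left}\partial h_{\rm right}$. The weight vanishes unless the piece is \emph{mixed}, that is, contains both spin directions.

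Let $k$ be the largest number of disjoint mixed intervals strictly between $i_-$ and $i_+$. Every term has order at least $\nu=2r-k-1$. Terms of order $\nu$ correspond to tilings of $[i_-,i_+]$ with $k$ interior pieces, in which every uncut bond occurs twice.

By maximality, no interior piece of such a tiling contains two disjoint mixed intervals. Likewise, an end piece without its site $i_\pm$ is not mixed. Flipped bonds are isolated, so any three consecutive spins are mixed. All pieces thus have at most five sites.

\emph{The coefficient is not identically zero.} An antiparallel pair has second-order energy $\pm J_b^2/4(h-h')$, so its weight is nonzero. Now attach to a piece a site with field $h\to\infty$. At second order in the new bond, the $h$-dependent part of the energy is $\pm P_{\rm a}/4h+O(h^{-2})$. Here $P_{\rm a}=\frac12\pm\langle S^z\rangle$ is the probability that the old end spin is antiparallel to the new one. The new weight is therefore asymptotic to $\pm1/4h^2$ times the old weight. By induction, every mixed piece has nonzero weight.

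Choose a tiling whose end pieces are the single sites $i_\pm$. Add a constant to the fields in each of its pieces, and send these constants to infinity at different rates. Its own contribution is unchanged and nonzero. Any other tiling has a piece that straddles one of the chosen cuts. In the limit, no spin is transferred across that cut. By maximality, this freezes an end spin of the straddling piece, so its contribution tends to zero. Hence $f\not\equiv0$.

\emph{Size of the coefficient.} The weights come from a finite list of rational functions, with rational coefficients, of at most five consecutive fields. Thus $f=P/Q$, where $|Q|\le W^{Cr}$ and $P$ is a nonzero integer polynomial of bounded degree in each field. We evaluate it at $\eps'=\eps+g+\ii a$. The remaining shift $-Jg$ affects only higher orders.

Fix the set of slow bonds. On a slow bond use the variables $\eps_{b+1}$ and $\delta_b$, and integrate $\eps_{b+1}$ first. At each integration, the real part of the corresponding primed variable is a piecewise translate of the integration variable, with at most three pieces. Factor $P$ in that variable and use $|\xi-\xi_0|\ge|\re\xi-\re\xi_0|$. For a small absolute $\vartheta>0$, the integral of $|P|^{-\vartheta}$ is then at most $CW$ times the same power of the leading coefficient.

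The last leading coefficient is a nonzero integer. So the contribution of this set of slow bonds to $\EE|P|^{-\vartheta}$ is at most $C^r$, and its contribution to $\Pr(|P|<W^{-r})$ is at most $(CW^{-\vartheta})^r$. Sum over $i_\pm$, the spins between them, and the sets of slow bonds. Since $r\ge\ln^2W$, the sum is $o(1)$.
\end{proof}

\subsection{Continuation in the exchange}\label{s:w}

Set $z=\ii$, and let $\mathcal U$ be the complex $1/100$-neighborhood of $[0,1]$. For real $w\in[0,1]$, the shifted detuning of an active bond has modulus at least $w$. Consequently $|u\pm\ii J|\ge1/4$ for every resonant bond and each $k\in\{0,\pm1\}$. The gates of $R$ and their inverses are thus analytic and bounded on the $1/50$-neighborhood of $[0,1]$. The first rotation of the Appendix is analytic as well. It shows that $H(\ii,w)$ is similar to $D_0(\ii,w)+V$, with $V$ weak.

Apart from the term $\sum_i(\eps_i+\ii a_i)n_i$, the operator $D_0$ is a sum of four-site terms bounded by an absolute constant. As $\alpha$ flips only neutral sites,
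\begin{equation}\label{eq:imw}
\im[D_0(\sigma)-D_0(\alpha)]\ge\sum_{i:\,\sigma_i\ne\alpha_i}(a_i-C_1).
\end{equation}
By the choice of $A$, this is at least $n^\alpha(\sigma)$ whenever $\sigma$ flips a fast site.

There remain at most $C_*$ configurations that flip only slow sites. The difference of $D_0$ between two of them is analytic in $w$ and varies by at most $C_*$. By regularity, its modulus at $w=1$ is at least $c_*$. By Jensen's formula and division by Blaschke factors, these differences have at most $C_*$ zeros $w_l$ near $\mathcal U$, all at distance at least $c_*$ from $1$. They are bounded below outside discs of radius $\rho$ around the zeros, by a constant depending only on $K$ and $\rho$. We call these discs \emph{holes}, and take $\rho=\rho(K)$ small.

Outside the holes, Lemma~\ref{l:weak} gives a single eigenvalue near $D_0(\alpha)+V_\alpha$. It is analytic in $w$ and agrees with the perturbation series at $w=1$. Hence $F=\Phi/J^\nu$ is analytic there. The maximum principle gives $|F|\le W^3C_*^r\le W^r$, and $|F(1)|\ge W^{-Cr}$ by Lemma~\ref{l:coef}.

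Suppose $|F|\le e^{-Y}$, with $Y>0$, on a closed set $\mathcal B\subset[0,w_0]$ of length at least $w_0/K$ outside the holes. Let $v_0(w)$ be the average over $w'\in\mathcal B$ of the Green function $G_{\mathcal U}(w,w')$. It vanishes on $\partial\mathcal U$ and satisfies $v_0\le C\ln K$ and $v_0(1)\ge c$. The function
\[
v(w)=\frac{v_0(w)}{C\ln K}-\sum_l\frac{\ln(3/|w-w_l|)}{\ln(3/\rho)}
\]
is harmonic off $\mathcal B$ and the holes. It is at most $1$ on $\mathcal B$ and at most $0$ on the rest of the boundary. For small $\rho$ we have $v(1)\ge c/\ln K$.

The maximum principle gives $\ln|F(1)|\le r\ln W-Yv(1)$, so $Y\le Cr\ln W\ln K$. For small $\rho$, the holes cover less than a fraction $1/K$ of $[0,w_0]$. Outside a fraction $2/K$ of this interval, therefore, $w$ avoids the holes and
\begin{equation}\label{eq:base}
|\Phi(\ii,w)|\ge W^{-Cr\ln K}.
\end{equation}

\subsection{Continuation in the fields}

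Fix such a $w$. Let $\mathcal N$ be the set of configurations in the N\'eel magnetization sector that flip only neutral sites. For $\sigma\in\mathcal N$, the numbers $D_0(\sigma;z)-D_0(0;z)$ are real and independent of $z$. They are separated by at least $c_*$, because $w$ avoids the holes.

For any other $\sigma$ in this sector, and for $|z|\le2$ with $y>0$,
\begin{align}\label{eq:imz}
\im[D_0(\sigma;z)-D_0(0;z)]&\ge\frac y2\sum_{i:\,\sigma_i=1}a_i\nonumber\\
&\ge c_*y\,(n^0(\sigma)+1).
\end{align}
Indeed, the two-level correction $(u^2+J^2)^{1/2}-u$ of a non-neutral bond has imaginary part $O(ya_b/M^2)$. It changes only when a site of that bond, or a fast neighbor, is flipped.

Let $(x_0,w)$ be good, with diagonalizing unitary $U$. Put $\zeta=z-x_0$ and consider the cone $|x-x_0|<y$. By Proposition~\ref{p:diag}(a) and (b),
\[
U^\dagger H(z,w)U=R(x_0)^{-1}H_{\rm res}(z)R(x_0)+D'+\zeta V_1,
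\]
with $V_1$ weak. Each gate of $R(x_0)^{-1}R(z)$ differs from the identity by at most $C_*|\zeta|$. Conjugating by this operator shows that $H(z,w)$ is similar to
\begin{equation}\label{eq:normal}
D_0(z)+D'+\zeta V,\qquad V\text{ weak}.
\end{equation}

The operator $D'$ is real, so it does not affect \eqref{eq:imz}. It changes the separations within $\mathcal N$ by only $o(1)$. Subtract from \eqref{eq:normal} its N\'eel expectation value, and apply Lemma~\ref{l:weak} with $\alpha=0$. There is exactly one eigenvalue within $c_*y/10$ of each unperturbed level of $\mathcal N$. All other eigenvalues in the sector have imaginary part above $c_*y/2$.

This describes $E_\alpha(z)$ without reference to $x_0$: take the $|\mathcal N|$ eigenvalues with the smallest imaginary parts and order them by their real parts. The branches defined in different cones therefore agree. The same argument, applied to $D_0+V$ of Sec.~\ref{s:w}, shows that at $z=\ii$ they agree with the branch in \eqref{eq:base}.

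Moreover, $|E_\alpha(z)-E_\alpha(x_0)|\le W^3|\zeta|$. The energy $E_\alpha$ is also continuous on the good real points, since the spectrum is simple and the eigenvector is close to $R|\alpha\rangle$. Thus $\Phi$ is analytic in the union of the cones and continuous up to their tips.

Let $\mathcal G\subset[-4,4]$ be a closed set of good values of $x$, and put $\mathcal G^c=[-4,4]\setminus\mathcal G$. Let $\Omega$ be the part of the half-disc $|z|<2$, $y>0$ covered by the cones over $\mathcal G$. We may assume that $\mathcal G$ meets $(-1,1)$, so that $\ii\in\Omega$; otherwise \eqref{eq:final} below is trivial. Put
\[
\mathcal B=\{x\in\mathcal G\cap[-1,1]:|\Phi(x,w)|\le e^{-X}\}.
\]

Let $\omega_1(z)$ be the harmonic measure of $\mathcal B$ in the half-disc, and $\omega_2(z)$ that of $\mathcal G^c$ in the half-plane. At a point of $\partial\Omega$ inside the half-disc, the interval $(x-y,x+y)$ lies in $\mathcal G^c$, so $\omega_2\ge1/2$. Hence $\omega_1-2\omega_2$ is at most $1$ on $\mathcal B$ and at most $0$ on the rest of $\partial\Omega$. Since $|\Phi|\le W^3$, the maximum principle gives
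\[
\ln|\Phi(\ii,w)|\le3\ln W-X\big[\omega_1(\ii)-2\omega_2(\ii)\big].
\]
We have $\omega_1(\ii)\ge c|\mathcal B|$ and $\omega_2(\ii)\le|\mathcal G^c|$. With \eqref{eq:base},
\begin{equation}\label{eq:final}
|\mathcal B|\le\frac{Cr\ln W\ln K}X+C|\mathcal G^c|.
\end{equation}
Letting $\mathcal G$ exhaust the good set in measure and averaging over $w$ proves Proposition~\ref{p:phi}. This completes the proof of the Theorem.

\section{Summary and Outlook}

After a N\'eel quench in the infinite random-field Heisenberg chain, the Schmidt gap falls below any prescribed positive level at arbitrarily strong disorder. It does so at $\ln t\asymp W\ln W$, while the imbalance is still close to one. The factor $W$ is the spacing of the resonant bonds, and $\ln W$ is the decay rate of their coupling.

The exponent $\beta_\Lambda$ thus becomes small, Eq.~\eqref{eq:beta}, but has no finite threshold beyond which it vanishes. The value $W_c\simeq6$ of Ref.~\cite{Doggen} should be read as the point where the decay became too slow to resolve in the simulated time window. The Schmidt gap and the imbalance do not diagnose the same transition.

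The result has limits. Equation \eqref{eq:T3} involves an average over $W$. It determines the time scale and depth of the decay, but not whether the decay is a pure power law. The constants are far too large for quantitative statements at $W\le8$. Finally, the limit $t\to\infty$ at fixed $W$ is not covered, and the existence of a finite critical disorder for the imbalance remains open. The continuation argument bounds many-body energy differences from below, so it may also be useful for weakening the level-attraction hypothesis on which that problem depends.

\appendix*
\section{Diagonalization of the window}

We prove Proposition~\ref{p:diag}. The iteration, the expansion of denominators and the relabeling of overlapping terms follow Refs.~\cite{Imbrie,DGHP,DHH}. The probability bound of Ref.~\cite{DGHP} has the form $\exp(-LW^{-c})$ with unspecified $c$, which does not suffice for $L\propto W$. We therefore give a direct argument.

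Set $\eta=10^{-4}$. With probability $1-o(1)$, every $\delta_b$ is at least $W^{-\eta}$ away from $0$, $\pm J$ and $\pm W^{1/3}$. We assume this from now on.

\subsection{First rotation}

Let $\tau_b^+$ take $(n_b,n_{b+1})=(0,0)$ to $(1,1)$, and let $\tau_b^-$ be its adjoint. Put
\[
S=\sum_{b\ \rm nonresonant}\frac{J}{2\delta_b}(\tau^-_b-\tau_b^+).
\]
The commutator of the field term with $S$ cancels the nonresonant spin flips. So $e^{-S}He^S-H_{\rm res}$ is a sum of $k$-fold commutators, $k\ge1$. These live on intervals $I$ of at most $k+2$ sites, with total norm at most $C^k\varphi_IW^{-(k-1)/3}$ on each. Conjugating by $R$ gives $D_0+V$, with $V$ weak. This construction and these bounds also hold for the complex parameters of Sec.~\ref{s:w}.

Pad each interval by three sites on both sides, so that $|I|\le15k$. Expand $V$ in \emph{monomials} $c\,|\sigma'\rangle\langle\sigma|_I$. Each monomial conserves magnetization and depends only on the fields in $I$. The interval $I$ contains every term of $D_0$ that touches a flipped spin. These properties persist below.

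A monomial also carries an \emph{order} $N\ge|I|$. Initially $N=|I|$, and orders add under products. For a sum $Z$ of monomials define
\[
\|Z\|_m=\max_i\sum_{\text{monomials with }I\ni i}|c|\,e^{mN}\varphi_I^{-3/4}.
\]
Since $\varphi_I\le W^{-1/3}$, we have $\|V\|_m\le1$ for $m=0.005\ln W$.

Only overlapping monomials fail to commute, so $\|[Z,Z']\|_{m-\kappa}\le C\kappa^{-1}\|Z\|_m\|Z'\|_m$. Iterating with increments $\kappa/n$ gives
\begin{equation}\label{eq:comm}
\frac1{n!}\|\mathrm{ad}_Z^nZ'\|_{m-\kappa}\le(C\|Z\|_m/\kappa)^n\|Z'\|_m.
\end{equation}
For $n\ge1$, this remains true if the norm of $Z'$ on the right omits the factor $\varphi_I^{-3/4}$.

\subsection{One elimination step}

At step $j\ge0$ the Hamiltonian is $D_0+D+V$. Here $D$ is diagonal with orders below $2^j$, and $V$ has orders at least $2^j$. Let $V^{\rm d}$ and $V^{\rm o}$ be the diagonal and off-diagonal monomials of $V$ with order below $2^{j+1}$. Solve $[D_0+D,\mathcal A]=V^{\rm o}$ and conjugate by $e^{\mathcal A}$. The new $D$ is $D+V^{\rm d}$, and the new $V$ is
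\begin{equation}\label{eq:step}
V-V^{\rm d}-V^{\rm o}+\sum_{n\ge1}\Big(\frac{\mathrm{ad}^n_{\mathcal A}V}{n!}-\frac{\mathrm{ad}^n_{\mathcal A}V^{\rm o}}{(n+1)!}\Big),
\end{equation}
which has orders at least $2^{j+1}$.

For a transition $\gamma=(\sigma,\sigma')$ on an interval, let the \emph{denominator} $\omega_\gamma$ be its energy difference, computed from $D_0$ and the monomials of $D$ inside that interval. To write $\mathcal A$ in monomials, enlarge the interval of a term of $V^{\rm o}$ site by site on both sides, and telescope $1/\omega$.

Write $\omega_{10}=\omega_{00}+\mu_l$, $\omega_{01}=\omega_{00}+\mu_r$ and $\omega_{11}=\omega_{00}+\mu_l+\mu_r+\mu_{lr}$. The terms $\mu_l,\mu_r,\mu_{lr}$ come from monomials of $D$ reaching the new left site, the new right site, or both. The mixed difference of $1/\omega$ is
\[
-\frac{\mu_{lr}}{\omega_{11}\omega_{10}}+\frac{\mu_r(\mu_l+\mu_{lr})}{\omega_{11}\omega_{01}\omega_{00}}+\frac{\mu_r\mu_l}{\omega_{11}\omega_{10}\omega_{00}}.
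\]
Each monomial of $\mathcal A$ is thus a product of one monomial of $V^{\rm o}$, at most two monomials of $D$ containing an end of its interval, and at most three inverse denominators. Its order lies in $[2^j,2^{j+2})$.

Suppose first that every inverse denominator is replaced by $1$, and that $\|D\|_m,\|V\|_m\le1$. Put $\kappa_j=C2^{-j/2}$ with $C$ large. Then
\[
\|V\|_{m-\kappa_j}\le e^{-\kappa_j2^j},\qquad\|\mathcal A\|_{m-\kappa_j}\le C2^je^{-\kappa_j2^j}.
\]
By \eqref{eq:comm}, the series \eqref{eq:step} converges absolutely, and $\|V\|\le1$ is restored at $m-2\kappa_j$. The increments of $D$ have a small sum, and $\sum_j\kappa_j=O(1)$.

It remains to show that the denominators reduce $m$ by at most $7\eta\ln W$ in total. We may then assume inductively that $m\ge0.003\ln W$.

Call step $j$ \emph{early} if $2^{j+2}\le(\eta/3)\ln W$. Put $\theta_j=W^{-\eta}$ for early steps and $\theta_j=\exp(-C_22^j)$ for later ones, with $C_2=10^7$. We will require the denominators of step $j$ to be at least $\theta_j$ in modulus. At that step, $|c|$ means the supremum over complex fields within distance $\theta_j^2$ of the actual ones.

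The monomials entering $D$ at step $j$ have total size at most $2W^{-0.003\cdot2^j}$ per site. By Cauchy's estimate, their derivatives with respect to any field sum to $o(W^{-\eta})$. A denominator therefore changes by $o(\theta_j)$ on these neighborhoods.

\subsection{Early steps}

There are at most $2LW^{\eta/2}$ transitions on intervals of length at most $(\eta/3)\ln W$.

If such a transition flips a site $i$ outside the resonant bonds, its $D_0$ difference is $\pm\eps_i$ plus a term independent of $\eps_i$. It is smaller than $3W^{-\eta}$ with probability at most $CW^{-1-\eta}$. Otherwise the transition flips a single resonant bond, and the difference is at least $J$.

The correction from $D$ is $o(W^{-\eta})$. So all early requirements hold with probability $1-o(1)$. Step $j$ then reduces $m$ by $3\eta2^{-j}\ln W$, and the total is at most $6\eta\ln W$.

\subsection{Later steps}

Bounding each denominator separately would reduce $m$ by $3C_2$ per step, which is too much. We instead group the steps in blocks $j_0,\dots,j_0+B-1$, where $B$ is a large absolute constant. We show that a whole block reduces $m$ by only $O(\ln B)$.

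Write $\ell=2^{j_0}\ge(\eta/12)\ln W$. At the start of a block, we arrange that monomials of $V$ have order $\max(|I|,\ell)$ and those of $D$ have order $|I|$. For the first block this only lowers orders.

\emph{Probability of a small denominator.} Let $\tilde\omega_\gamma$ be the denominator computed from $D_0$ and only those monomials that entered $D$ before step $j_0-3$. Throughout the block,
\[
|\omega_\gamma-\tilde\omega_\gamma|\le C2^B\ell\,W^{-0.003\ell/8}=o(\theta_{j_0+B}).
\]

Partition $[-W,W]^L$ into nested dyadic cubes, where a cube of level $i$ has side between $\frac18$ and $\frac14$ of $\exp(-2C_22^i)$. Condition on a cube of level $j_0-4$ that contains a point where all previous steps succeeded. On this cube the resonant bonds are fixed. Each $\tilde\omega_\gamma$ is a smooth function of the fields in its own interval, with bounded partial derivatives.

One of these derivatives has constant sign and modulus at least $cW^{-\eta}$. To see this, it suffices to consider $D_0$, and there are three cases.
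\begin{itemize}
\item If $\gamma$ flips a site outside the resonant bonds, the derivative in its field is $\pm1$.
\item If it changes the magnetization of a resonant bond, the derivative under a common shift of the two $h_i$ is $\pm1$ or $\pm2$. One partial derivative then has modulus at least $1/2$, and it is nearly constant on the cube.
\item Otherwise it flips a resonant bond with fixed neighbors. The derivative is $\pm u/(u^2+J^2)^{1/2}$, with $|u|\ge W^{-\eta}/2$.
\end{itemize}
Conditionally on any subcube of level $i\ge j_0-4$, it follows that
\begin{equation}\label{eq:wegner}
\Pr(|\tilde\omega_\gamma|\le\xi)\le\xi\exp(4C_22^i).
\end{equation}
Take $i=j_0-4$ and sum over the at most $2L\,4^{2^{j+2}}$ transitions of step $j$. Then all of them satisfy $|\tilde\omega_\gamma|\ge2\theta_j$, except with probability $\exp(-C_22^j/2)$.

For a denominator of step $j$, let $u_\gamma$ be the maximum of $\ln(1/|\tilde\omega_\gamma|)$, truncated to $[0,C_22^j]$, over the level-$j$ cube containing the fields. The truncated function varies by less than $1$ on such a cube. So \eqref{eq:wegner} gives, for $j_0-4\le i\le j$,
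\begin{equation}\label{eq:mom}
\EE\big[e^{u_\gamma/2}\,\big|\,\text{cube of level }i\big]\le\exp(3C_22^i).
\end{equation}

\emph{Products of denominators.} Consider a monomial of a generator $\mathcal A$ in this block, with order $N<2^{B+1}\ell$ and interval $I$. It is an expression in a bounded number, depending on $B$, of the monomials present at the start of the block. Its \emph{skeleton} records the form of this expression and the intervals and transitions of those monomials. There are at most $LN^{C(B)}4^N\le e^{C_2N}$ skeletons of order $N$. The skeleton determines all the transitions $\gamma$ whose denominators occur.

Call the generator monomials occurring in the expression, including the whole, its \emph{nodes}. Nodes of the same step $j$ are not nested, so there are at most $N/2^j$ of them. Among them keep a minimal subfamily that covers the union of their intervals. This subfamily splits into two families of disjoint intervals.

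The expression still covers $I$ when the discarded nodes are removed, so their total order is at most $N-|I|$. Over all $B$ steps, the discarded nodes contribute at most $3C_2B(N-|I|)$ to $\sum u_\gamma$.

Put $k=\lceil\log_2B\rceil$. Sort the remaining denominators into $6k$ classes, according to the family, the position among the three denominators of a node, and $j\bmod k$. Within a class, integrate out the highest step $j$ first, conditionally on the cube of level $j-k$. The $u_\gamma$ of lower steps are then fixed. Those of step $j$ depend on disjoint sets of fields and are independent. For the lowest step, condition on level $j_0-4$. By \eqref{eq:mom},
\[
\EE\exp\Big(\tfrac12\sum_{\rm class}u_\gamma\Big)\le\exp\big[3C_2N(1+B2^{-k})\big]\le e^{6C_2N}.
\]

A class sum therefore exceeds $16C_2N$ with probability at most $e^{-2C_2N}$. The sum of these probabilities over classes, skeletons, $N\ge\ell$ and blocks is $o(1)$. Outside this event, the product of the inverse denominators introduced in the block is at most
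\begin{equation}\label{eq:loss}
\exp\big[100\,C_2kN+3C_2B(N-|I|)\big]
\end{equation}
for every generator monomial. The same bound then holds for every monomial of the block, because $N$ is additive and $N-|I|$ is superadditive and nonnegative. Within a block, \eqref{eq:loss} costs only $O(1)$ in $m$, consistent with the induction hypothesis.

\emph{Relabeling.} At the end of the block, the orders in $V$ are at least $2\ell'$, where $\ell'=2^{j_0+B-1}$. Reset them to $N'=\max(|I|,\ell')$, and reset the orders in $D$ and in the generators to $N'=|I|$. In all cases $N-N'\ge(N-|I|)/2$. The resulting gain in the norm absorbs the second term of \eqref{eq:loss}, since $m$ is of order $\ln W$. So the block reduces $m$ by $100\,C_2k$.

Return the diagonal monomials with $|I|\ge\ell'$ to $V$. Lowering $m$ by $1/\ell'$ restores $\|V\|_m\le1$. The next block starts with step $j_0+B-1$, so each value of $j$ is used at most twice.

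We stop when a new block would have $\ell>L$. This takes at most $1+2\ln W/(B-1)$ blocks. For $B$ large enough, their total cost is below $\eta\ln W$, as required.

\subsection{Completion}

At the final stage, \eqref{eq:wegner} applied to transitions on the whole window shows that, with probability $1-o(1)$, the levels of $D_0+D$ in each sector are separated by at least $e^{-C_2\ell}$. The remaining $V$ has operator norm at most $Le^{-m\ell}$. Ordinary nondegenerate perturbation theory removes it by a unitary within $e^{-m\ell/2}$ of the identity, and the spectrum is simple. We assign this unitary and the last energy shifts to the interval formed by the whole window.

The unitary $U'$ is the product of $e^{R^{-1}SR}$, all the factors $e^{-\mathcal A}$, and this last unitary. Statement (a) and the part of (c) concerning $D'$ follow from $\|D\|_m\le1$. The generators have summable norms $\|\mathcal A\|_m/\kappa_j$, so \eqref{eq:comm} controls the conjugation of a local operator at a total cost $O(1)$ in $m$. Using it with a large constant $m$ gives (b), and using it with $m=0.003\ln W$ gives the rest of (c).

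\begin{thebibliography}{99}
\bibitem{GMP} I. V. Gornyi, A. D. Mirlin, and D. G. Polyakov, Phys. Rev. Lett. \textbf{95}, 206603 (2005).
\bibitem{BAA} D. M. Basko, I. L. Aleiner, and B. L. Altshuler, Ann. Phys. \textbf{321}, 1126 (2006).
\bibitem{PalHuse} A. Pal and D. A. Huse, Phys. Rev. B \textbf{82}, 174411 (2010).
\bibitem{Luitz} D. J. Luitz, N. Laflorencie, and F. Alet, Phys. Rev. B \textbf{91}, 081103(R) (2015).
\bibitem{Doggen} E. V. H. Doggen, F. Schindler, K. S. Tikhonov, A. D. Mirlin, T. Neupert, D. G. Polyakov, and I. V. Gornyi, Phys. Rev. B \textbf{98}, 174202 (2018), arXiv:1807.05051.
\bibitem{Sierant} P. Sierant and J. Zakrzewski, Phys. Rev. B \textbf{105}, 224203 (2022).
\bibitem{Morningstar} A. Morningstar, L. Colmenarez, V. Khemani, D. J. Luitz, and D. A. Huse, Phys. Rev. B \textbf{105}, 174205 (2022).
\bibitem{Sels} D. Sels, Phys. Rev. B \textbf{106}, L020202 (2022).
\bibitem{Imbrie} J. Z. Imbrie, J. Stat. Phys. \textbf{163}, 998 (2016).
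\bibitem{DHH} W. De Roeck, A. Hannani, and F. Huveneers, arXiv:2612.37679.
\bibitem{Borgnia} D. S. Borgnia \textit{et al.}, arXiv:2612.43760.
\bibitem{DHMP} W. De Roeck, F. Huveneers, B. Meeus, and O. A. Pro\'sniak, arXiv:2308.08462.
\bibitem{MLL} B. T. McDonough, M. Lemm, and A. Lucas, arXiv:2510.11831.
\bibitem{DGHP} W. De Roeck, L. Giacomin, F. Huveneers, and O. Pro\'sniak, arXiv:2408.04338.
\bibitem{EK} A. Elgart and A. Klein, arXiv:2602.01441.
\bibitem{KCA} I. H. Kim, A. Chandran, and D. A. Abanin, arXiv:1412.3073.
\bibitem{ZPP} M. \v{Z}nidari\v{c}, T. Prosen, and P. Prelov\v{s}ek, Phys. Rev. B \textbf{77}, 064426 (2008).
\bibitem{BPM} J. H. Bardarson, F. Pollmann, and J. E. Moore, Phys. Rev. Lett. \textbf{109}, 017202 (2012).
\bibitem{SPA} M. Serbyn, Z. Papi\'c, and D. A. Abanin, Phys. Rev. Lett. \textbf{110}, 260601 (2013).
\bibitem{HNO} D. A. Huse, R. Nandkishore, and V. Oganesyan, Phys. Rev. B \textbf{90}, 174202 (2014).
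\bibitem{Huang} Y. Huang, \emph{Extensive entropy from unitary evolution}, preprint (2021).
\bibitem{LR} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. \textbf{28}, 251 (1972).
\bibitem{Lloyd} P. Lloyd, J. Phys. C \textbf{2}, 1717 (1969).
\bibitem{MS} S. Marmi and D. Sauzin, arXiv:0706.0138.
\bibitem{CMS} C. Carminati, S. Marmi, and D. Sauzin, arXiv:1104.2979.
\end{thebibliography}

\end{document}
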